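# Commuting nilpotent matrices via Greene–Kleitman invariants of two-row fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generic nilpotent matrix commuting with a matrix of Jordan type $P$ has a Jordan type $\mathfrak D(P)$ whose parts differ by at least two. Fix such a partition $Q$ and a matrix $B$ of that type. For every $P\in\mathfrak D^{-1}(Q)$, we determine the closure of the set of matrices of type $P$ commuting with $B$. It is an irreducible complete intersection, and its equations are read from the Greene–Kleitman invariants of a two-row filling. Boij, Iarrobino and Khatami proved the complete intersection property when $Q$ has two parts, and conjectured its extension to all $Q$. We also show that, for an arbitrary $P$, deciding whether this set is nonempty is NP-hard.

## 1 Introduction

Two partitions of $n$ *commute* if they are the Jordan types of two commuting nilpotent matrices. The description of all commuting pairs is a long-standing problem, for which we refer to the survey [Ko26]. Answers are known for special families, such as hooks [KK26] and partitions with two equal parts [BDKOS22]. Over finite fields, the answer depends on the field [BW11].

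The nilpotent matrices commuting with a matrix of type $P$ form an irreducible variety [Ba03], whose generic Jordan type is denoted by $\mathfrak D(P)$. This partition is *stable*, meaning that its parts differ by at least two [KO09]. Proving a conjecture of Iarrobino, Khatami, Van Steirteghem and Zhao [IKVZ18], Irving, Košir and Mastnak [IKM24] showed that each fibre $\mathfrak D^{-1}(Q)$ is indexed by the integer points of a box.

Fix $B$ of stable type $Q$. Let $\mathcal N$ be the set of nilpotent matrices commuting with $B$, and let $W_P\subset\mathcal N$ be the locus of those of type $P$. When $Q$ has two parts, Boij, Iarrobino and Khatami [BIK24] found equations for the loci with $P\in\mathfrak D^{-1}(Q)$, and these equations form complete intersections. They conjectured a generalization to every stable partition. We prove it in the following form.

**Theorem 1.** *Let $Q$ be a stable partition with $\ell$ parts, and let $P\in\mathfrak D^{-1}(Q)$ have $\ell(P)$ parts. Over any algebraically closed field, $\overline{W_P}$ is an irreducible complete intersection in $\mathcal N$. Its ideal is generated by a regular sequence of $\ell(P)-\ell$ explicit homogeneous polynomials of degree at most $\ell$.*

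We also determine all the inclusions among these varieties. Our second result concerns the partitions outside the box.

**Theorem 2.** *Over any fixed field, deciding whether two partitions of $n$ commute is NP-hard. This holds even if $n$ is written in unary and one of the partitions is stable.*

So the general problem admits no criterion that can be tested in time polynomial in $n$, unless $\mathrm P=\mathrm{NP}$.

Our setting resembles that of Dequêne's extension of the RSK correspondence [De24], which builds on [Ga81, GPT23]. There, the Jordan form of a nilpotent endomorphism is encoded by the Greene–Kleitman invariants of a family of rectangles, and the representation is recovered as the generic one admitting that endomorphism. That work concerns type $A$ quivers, and ours the quiver with one loop. Quivers appear only in Section 6, and the proofs do not depend on that section.

## 2 The box of a stable partition

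In this section, we recall the description of $\mathfrak D^{-1}(Q)$ and attach a filling to each of its elements. Until Section 5, the field $\mathbb K$ is algebraically closed.

### 2.1 Some notation

Fix a stable partition $Q=(q_1>\dots>q_\ell)$ of $n$, and put $q_{\ell+1}=0$. For $k\in\mathbb Z^\ell$, set
$$e_j=q_j-q_{j+1}-k_j\quad(1\le j\le\ell),\qquad e_0=+\infty .$$
We write $k[i,j]=k_i+\dots+k_j$ and $e[i,j]=e_i+\dots+e_j$, with empty sums equal to $0$, and $|k|=k[1,\ell]$. The *box* of $Q$ is
$$\operatorname{Box}(Q)=\{k \mid k_j\ge1\text{ for all }j,\ \ e_j\ge1\text{ for }j<\ell,\ \ e_\ell\ge0\}.$$

### 2.2 Burge codes

We use the following results, which rest on a correspondence of Burge.

**Theorem 3** (Irving–Košir–Mastnak [IKM24]). *There are a map $\partial$ on partitions and an injective map $\Omega$ from partitions to words in $\alpha,\beta$ with the following properties.*

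1. *If $A$ has type $P$ and $B$ is a generic nilpotent matrix commuting with $A$, then the restriction of $A$ to $\operatorname{im}B$ has type $\partial P$.*
2. *We have $\Omega(\varnothing)=\alpha$. For $P\ne\varnothing$, we have $\Omega(P)=\beta\,\Omega(\partial P)$ if $\ell(\partial P)<\ell(P)$, and $\Omega(P)=\alpha\,\Omega(\partial P)$ otherwise.*
3. *We have $\mathfrak D^{-1}(Q)=\{P_k\mid k\in\operatorname{Box}(Q)\}$. Here $\Omega(P_k)$ is the word of length $q_1+1$ having $\beta$ exactly in the positions $i$ such that $q_j-k_j<i\le q_j$ for some $j$.*

In [IKM24], (1) is stated for a generic element of a maximal nilpotent subalgebra of the commutant of $A$. The conjugates of this subalgebra under the centralizer of $A$ cover all the nilpotent matrices commuting with $A$, which gives the form above.

### 2.3 Greene–Kleitman invariants

Consider an acyclic directed graph $G$ with a filling $f$ of its vertices by nonnegative integers. Let $M_s$ be the largest weight of a union of $s$ paths. The *Greene–Kleitman invariant* $\operatorname{GK}_G(f)$ is the partition $(M_s-M_{s-1})_{s\ge1}$ [GK76].

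From now on, fix $k\in\operatorname{Box}(Q)$. Let $G$ be the $2\times\ell$ grid, oriented rightwards and downwards. Let $f_k$ be its filling with top row $k_1,\dots,k_\ell$ and bottom row $e_1,\dots,e_\ell$. For $0\le i-1\le j\le\ell$, define
$$\kappa(i,j)=\kappa_k(i,j)=\min_{i-1\le g\le j}\big(e[i-1,g-1]+k[g+1,j]\big).\tag{1}$$
Thus $\kappa(1,j)=k[1,j]$ and $\kappa(i,i-1)=0$.

For $i\ge2$, the number $\kappa(i,j)$ is the second part of the Greene–Kleitman invariant of $f_k$ on the rectangle formed by the columns $i-1,\dots,j$. Indeed, two paths cover this rectangle, and the term of index $g$ in (1) is the weight missed by the path going down in column $g$. See Figure 1 for an example.

$$
f_k=\begin{array}{|c|c|c|}\hline 1&2&2\\ \hline 1&1&0\\ \hline\end{array}
\qquad\qquad
\begin{array}{c|ccc}\kappa(i,j)&j=1&j=2&j=3\\ \hline i=1&1&3&5\\ i=2&&1&2\\ i=3&&&1\end{array}
$$

*Figure 1: The filling and its invariants for $Q=(7,5,2)$ and $k=(1,2,2)$. Here $P_k=(7,4,1,1,1)$.*

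Restricting the minimum in (1) to $g\le h$, or to $g\ge h$, gives for $i-1\le h\le j$
$$\kappa(i,j)\le\kappa(i,h)+k[h+1,j],\qquad \kappa(i,j)\le e[i-1,h-1]+\kappa(h+1,j).\tag{2}$$

## 3 Some tools

In this section, we relate the numbers $\kappa(i,j)$ to orders of minors, and we select the equations.

### 3.1 Matrices of power series

Let $\mathcal O=\mathbb K[[t]]$. We write $\operatorname{ord}$ for its valuation and $[t^m]$ for the coefficient of $t^m$. We realize $B$ as multiplication by $t$ on $M=\bigoplus_j\mathcal O/t^{q_j}$.

Call a matrix $(a_{gh})$ over $\mathcal O$ *admissible* if $a_{gg}\in t\mathcal O$ for all $g$, and $a_{gh}\in t^{q_g-q_h}\mathcal O$ for $g<h$. As the $q_j$ are distinct, the nilpotent endomorphisms of $M$ are exactly those induced by admissible matrices, with row $g$ read modulo $t^{q_g}$. We therefore identify $\mathcal N$ with the vector space of admissible matrices whose row $g$ consists of polynomials of degree less than $q_g$.

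Let $\Delta_{ij}$ be the minor on the rows and columns $i,\dots,j$, with $\Delta_{i,i-1}=1$. Its coefficients are homogeneous polynomials of degree $j-i+1$ on $\mathcal N$.

### 3.2 Pivots

An admissible matrix is *$j$-regular* if $\operatorname{ord}\Delta_{1h}=k[1,h]$ for all $h<j$. Its *pivots* are $p_h=\Delta_{1h}/\Delta_{1,h-1}$ for $h\le j$.

**Lemma 4.** *Let $A$ be $j$-regular. Then $p_j\in t\mathcal O$, and the following hold.*

1. *For $i\le j$, we can write*
$$\Delta_{ij}=p_i\cdots p_j+\sum_{g=i}^{j}R_g\,p_{g+1}\cdots p_j\quad\text{with}\quad\operatorname{ord}R_g\ge e[i-1,g-1].$$
2. *The top left $j\times j$ block of $A$, acting on $\bigoplus_{g\le j}\mathcal O/t^{q_g}$, has a cokernel of dimension $k[1,j-1]+\min(\operatorname{ord}p_j,q_j)$.*

*Proof.* We apply Gaussian elimination to the block. If $j>1$, then $u_{1h}=a_{1h}/a_{11}$ has order at least $q_1-q_h-k_1=e_1+q_2-q_h$ for $h\ge2$. Since $e_1\ge1$, the Schur complement $(a_{gh}-a_{g1}u_{1h})_{g,h\ge2}$ is again admissible. By induction, $p_j\in t\mathcal O$ and the block factors as $LU$. Here $L$ is lower triangular over $\mathcal O$ with diagonal $p_1,\dots,p_j$, and $U$ is upper unitriangular with
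$$\operatorname{ord}u_{gh}\ge q_g-q_h-k_g\ge e[g,h-1]\qquad(g<h).$$

(1) Put $I=\{i,\dots,j\}$. The Cauchy–Binet formula gives $\Delta_{ij}=\sum_H\det L_{I,H}\det U_{H,I}$. The term $H=I$ is $p_i\cdots p_j$.

For $H\ne I$, let $g=\max(I\setminus H)$. The columns $g+1,\dots,j$ belong to $H$, so $\det L_{I,H}$ is a multiple of $p_{g+1}\cdots p_j$. A nonzero term of $\det U_{H,I}$ comes from a bijection $\tau:H\to I$ with $\tau(h)\ge h$. As $g\notin H$, the sequence $g,\tau^{-1}(g),\tau^{-2}(g),\dots$ decreases strictly until it goes below $i$. The corresponding entries of $U$ have total order at least $e[i-1,g-1]$.

(2) Let $\varepsilon_g$ be the standard basis of $\mathcal O^j$. Since $U$ is invertible, the cokernel is the quotient of $\mathcal O^j$ by $L\mathcal O^j$ and the vectors $t^{q_g}\varepsilon_g$. Put $\mu=\min(\operatorname{ord}p_j,q_j)$, and let $L'$ be obtained from $L$ by replacing $p_j$ with $t^\mu$. Then $L'\mathcal O^j=L\mathcal O^j+\mathcal Ot^{q_j}\varepsilon_j$.

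The block of $L'$ on $g,\dots,j$ has a determinant of order $k[g,j-1]+\mu\le q_g$. So $L'\mathcal O^j$ contains every $t^{q_g}\varepsilon_g$, and the cokernel has dimension $\operatorname{ord}\det L'$. ∎

Set
$$S_k=\{A\in\mathcal N\mid A\text{ is $\ell$-regular and }\operatorname{ord}p_\ell\ge k_\ell\},\qquad c=|k|-\ell .$$
By Lemma 4(2), applied for $j=1,\dots,\ell$ in turn, membership in $S_k$ can be tested on any admissible matrix inducing the same endomorphism.

The difference $p_j-a_{jj}$ depends only on the other entries of the top left $j\times j$ block. So the condition $\operatorname{ord}p_j\ge k_j$ determines the coefficients of $t,\dots,t^{k_j-1}$ in $a_{jj}$. For $j<\ell$, equality excludes one value of the next coefficient. Hence $S_k$ is the product of $(\mathbb K^*)^{\ell-1}$ with an affine space. In particular, it is irreducible of codimension $c$.

### 3.3 Detached intervals

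For $i\le j$, call the interval $[i,j]$ *detached* if $e[i-1,h-1]>k[i,h]$ for all $i\le h<j$. Its *slack* is $\sigma(i,j)=e[i-1,j-1]-k[i,j-1]$. For a detached interval, (1) gives
$$\kappa(i,h)=k[i,h]\quad(h<j),\qquad\kappa(i,j)=k[i,j-1]+\min\big(k_j,\sigma(i,j)\big).\tag{3}$$

For $1\le j\le\ell$ and $1\le m<k_j$, let $i=i(j,m)$ be the largest index such that $[i,j]$ is detached and $\sigma(i,j)>m$. It exists, since $i=1$ qualifies. We define
$$E_{j,m}=[t^{\,k[i,j-1]+m}]\,\Delta_{ij}.$$
By (3), this exponent is smaller than $\kappa(i,j)$.

There are $c$ such polynomials. We write $V_k\subset\mathcal N$ for their common zero set, and we put
$$\delta=\prod_{j<\ell}[t^{k[1,j]}]\,\Delta_{1j}.$$
In the example of Figure 1, the equations are the quadric $E_{2,1}=[t^2]\Delta_{12}$ and the cubic $E_{3,1}=[t^4]\Delta_{13}$.

**Lemma 5.** *We have $V_k\cap\{\delta\ne0\}=S_k$. At every point of $S_k$, the differentials of the $E_{j,m}$ are linearly independent.*

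*Proof.* Let $A$ be $j$-regular, and let $i=i(j,m)$. Since $[i,j]$ is detached, the first term in the expansion of $\Delta_{i,j-1}$ given by Lemma 4(1) has smaller order than all the others. So $\operatorname{ord}\Delta_{i,j-1}=k[i,j-1]$.

Subtracting $p_j$ from $a_{jj}$ gives a $j$-regular matrix whose $j$th pivot is $0$. Lemma 4(1) for that matrix shows that
$$\operatorname{ord}(\Delta_{ij}-p_j\Delta_{i,j-1})\ge e[i-1,j-1]>k[i,j-1]+m.$$
Thus $E_{j,m}(A)$ is a linear combination of $[t^1]p_j,\dots,[t^m]p_j$, in which the last one has a nonzero coefficient. It follows that $E_{j,1},\dots,E_{j,k_j-1}$ vanish at $A$ if and only if $\operatorname{ord}p_j\ge k_j$. Induction on $j$ gives the first claim.

The polynomial $E_{j,m}$ does not involve $a_{hh}$ for $h>j$. Its derivative with respect to $[t^{m'}]a_{jj}$ is $[t^{k[i,j-1]+m-m'}]\Delta_{i,j-1}$. On $S_k$, this is zero for $m'>m$ and nonzero for $m'=m$. So the Jacobian matrix contains an invertible triangular block of size $c$. ∎

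### 3.4 Tridiagonal matrices

It remains to control $V_k$ where $\delta$ vanishes. Since the equations are homogeneous, it will be enough to do so on the subspace $T\subset\mathcal N$ of tridiagonal matrices.

For such a matrix, put $b_h=a_{h,h+1}a_{h+1,h}$, so that $\operatorname{ord}b_h\ge k_h+e_h$. For $i\le h<j$, we have the continuant identity
$$\Delta_{ij}=\Delta_{ih}\Delta_{h+1,j}-b_h\,\Delta_{i,h-1}\Delta_{h+2,j}.\tag{4}$$
Let $Y_k\subset T$ be the closed set defined by the inequalities $\operatorname{ord}\Delta_{ij}\ge\kappa(i,j)$ for all $i\le j$.

**Lemma 6.** *We have $V_k\cap T=Y_k$.*

*Proof.* The inequalities imply the equations. Conversely, take $A\in V_k\cap T$. We prove the inequality for $[i,j]$ by induction on $j-i$. By (2),
$$\kappa(i,h-1)+k_h+e_h+\kappa(h+2,j)\ge\kappa(i,h)+\kappa(h+1,j).$$
So (4) and the induction hypothesis give
$$\operatorname{ord}\Delta_{ij}\ge\kappa(i,h)+\kappa(h+1,j)\qquad(i\le h<j).\tag{5}$$

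Suppose that $[i,j]$ is not detached, and take the smallest $h\ge i$ with $e[i-1,h-1]\le k[i,h]$. Then $h<j$ and $\kappa(i,h)=e[i-1,h-1]$. We conclude by (5) and (2).

Suppose that $[i,j]$ is detached. We first have $\operatorname{ord}\Delta_{ij}>k[i,j-1]$. This follows from admissibility if $i=j$, and from (5) with $h=j-1$ otherwise. By (3), we must show that $[t^{k[i,j-1]+m}]\Delta_{ij}=0$ for $1\le m<\min(k_j,\sigma(i,j))$.

For such an $m$, the index $g=i(j,m)$ is at least $i$. If $g=i$, the coefficient is $E_{j,m}(A)=0$. If $g>i$, then (5) with $h=g-1$ gives
$$\operatorname{ord}\Delta_{ij}\ge k[i,g-1]+\kappa(g,j)>k[i,j-1]+m.\qquad∎$$

To avoid minors that vanish identically, we enlarge $T$ to $T^+=T\times\mathbb K^\ell$ by allowing a term in $t^{q_g}$ in each $a_{gg}$. Define $Y_k^+\subset T^+$ by the same inequalities.

For $i\le g\le j$, changing the new coefficient of $a_{gg}$ changes $\Delta_{ij}$ by a multiple of $t^{q_g}\Delta_{i,g-1}$. Since $q_g\ge k[g,\ell]$, (2) shows that $Y_k^+=Y_k\times\mathbb K^\ell$. Since $q_g>k[g,j]$ for $j<\ell$, the function $\delta$ on $Y_k^+$ does not depend on the factor $\mathbb K^\ell$.

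**Lemma 7.** *Let $X$ be an irreducible component of $Y_k^+$ of codimension at most $c$ in $T^+$. At a generic point of $X$, we have $\operatorname{ord}\Delta_{ij}=\kappa(i,j)$ for all $i\le j$. Consequently, $Y_k\cap\{\delta=0\}$ has codimension greater than $c$ in $T$.*

*Proof.* Define $k'\in\mathbb Z^\ell$ by letting $k'[1,j]$ be the generic order of $\Delta_{1j}$ on $X$. The coefficient $[t^{q_j}]a_{jj}$ can be changed freely on $X$. By induction on $j$, these orders are therefore finite, and $k'_j\le q_j$.

Let $X^\circ$ be the open subset of $X$ where the generic orders are attained. On $X^\circ$, the pivots
$$p_1=a_{11},\qquad p_j=a_{jj}-b_{j-1}/p_{j-1}$$
have orders $k'_j$. So the coefficients of $t,\dots,t^{k'_j-1}$ in $a_{jj}$ are determined by the off-diagonal entries and the earlier diagonal entries. The projection forgetting all these coefficients is thus injective on $X^\circ$, and
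$$c\ge\operatorname{codim}X\ge\sum_j\max(k'_j-1,0)\ge|k'|-\ell\ge c.$$
Equality holds throughout. Hence $k'_j\ge1$ for all $j$, we have $|k'|=|k|$, and the retained coordinates are algebraically independent on $X$.

In particular, $b_j$ has generic order $q_j-q_{j+1}$. The leading coefficient of $p_j$ is the retained coordinate $[t^{k'_j}]a_{jj}$ plus a function of the off-diagonal and earlier diagonal entries. So the leading coefficients of the $p_j$ and of the series $z_j=b_j/p_j$ are algebraically independent.

Put $z_0=0$. From $a_{jj}=p_j+z_{j-1}$ and (4), induction on $j$ gives
$$\Delta_{ij}=\sum_{g=i-1}^{j}z_{i-1}\cdots z_{g-1}\;p_{g+1}\cdots p_j.\tag{6}$$
No cancellation of leading terms occurs generically in (6). So the generic order of $\Delta_{ij}$ is $\kappa_{k'}(i,j)$, defined by (1) with $k'$ in place of $k$. As $X\subset Y_k^+$, we get $\kappa_{k'}\ge\kappa_k$.

We now show that $k'=k$. The numbers $d_j=k'[1,j]-k[1,j]$ are nonnegative, and $d_0=d_\ell=0$. If they are not all zero, choose a maximal interval $[u,v]$ on which they are positive. For $(i,j)=(u+1,v+1)$, replacing $k$ with $k'$ changes the term of index $g$ in (1) by
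$$d_{u-1}-d_{g-1}+d_{v+1}-d_g=-d_{g-1}-d_g .$$
This is negative for every $u\le g\le v+1$. So $\kappa_{k'}(u+1,v+1)<\kappa_k(u+1,v+1)$, a contradiction.

This proves the first claim. It implies that $\delta$ vanishes identically on no component of $Y_k$ of codimension at most $c$, which gives the second. ∎

*Remark.* Identity (6) is the usual path expansion for a product of two bidiagonal matrices, as in the birational form of RSK [NY04]. Formula (1) is its tropicalization.

## 4 The equations of the Jordan type loci

We first identify the generic Jordan type on $S_k$, and then state the precise form of Theorem 1. The next lemma is the standard dimension count on the nilpotent commuting variety, as in [Ba03], performed for both projections.

**Lemma 8.** *If $W_P\neq\varnothing$, then $\operatorname{codim}W_P\ge\ell(P)-\ell$, with equality if and only if $\mathfrak D(P)=Q$. In that case, $W_P$ is irreducible.*

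*Proof.* Let $A$ have type $P$. Modulo its radical, the commutant of $A$ is a product of matrix algebras whose sizes add up to $\ell(P)$. So its nilpotent elements form an irreducible subvariety of codimension $\ell(P)$. Hence the variety $\mathcal C_P$ of commuting nilpotent pairs $(A,B')$ with $A$ of type $P$ is irreducible of dimension $n^2-\ell(P)$.

Let $\mathcal C_{P,Q}\subset\mathcal C_P$ be the locally closed set where $B'$ has type $Q$. It is dense if and only if $\mathfrak D(P)=Q$. Projecting onto $B'$, we get $\mathcal C_{P,Q}\cong\mathrm{GL}_n\times^{\operatorname{Aut}M}W_P$, which has dimension $n^2-\ell-\operatorname{codim}W_P$. This gives the first claim.

The group $\operatorname{Aut}M$ is connected, so the irreducible components of $W_P$ correspond to those of $\mathcal C_{P,Q}$. This gives the second. ∎

**Proposition 9.** *We have $\overline{S_k}=\overline{W_{P_k}}$ and $\ell(P_k)=|k|$.*

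*Proof.* Let $P$ be the generic Jordan type on $S_k$. Lemma 4(2) gives $\ell(P)\ge|k|$. By Lemma 8,
$$\ell(P)-\ell\le\operatorname{codim}W_P\le\operatorname{codim}S_k=|k|-\ell .$$
So $\ell(P)=|k|$, $\mathfrak D(P)=Q$, and $\overline{W_P}=\overline{S_k}$.

We show that $P=P_k$ by induction on $q_1$, the empty partition being trivial. The module $tM$ has the stable type $Q^\flat=(q_j-1)_j$, with a zero part discarded. Define $k^\flat\in\operatorname{Box}(Q^\flat)$ by replacing $k_\ell$ with $\min(k_\ell,q_\ell-1)$, again discarding a zero entry.

The restriction of an endomorphism to $tM$ is induced by the same admissible matrix, with the last row and column deleted if $q_\ell=1$. So restriction maps $S_k$ into $S_{k^\flat}$. This map is dominant, since a generic matrix of $S_{k^\flat}$ can be lifted as follows.

- If $k_\ell<q_\ell$, take the same matrix.
- If $k_\ell=q_\ell\ge2$, adjust $[t^{q_\ell-1}]a_{\ell\ell}$ so that $\operatorname{ord}p_\ell\ge q_\ell$.
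- If $q_\ell=1$, append a zero row and a zero column.

By induction, the restriction to $tM$ of a generic $A\in W_P$ has type $P_{k^\flat}$.

On the other hand, by Theorem 3(1), the pairs $(A,B')$ such that $A|_{\operatorname{im}B'}$ has type $\partial P$ form a dense, constructible, $\mathrm{GL}_n$-stable subset of $\mathcal C_P$. Its intersection with the fibre $W_P$ is therefore dense in $W_P$.Thus $\partial P=P_{k^\flat}$, which has $|k^\flat|$ parts. By Theorem 3(2), $\Omega(P)$ is $\beta\,\Omega(P_{k^\flat})$ if $k_\ell=q_\ell$, and $\alpha\,\Omega(P_{k^\flat})$ otherwise. In both cases, this word is $\Omega(P_k)$. ∎

We can now give our main result.

**Theorem 10.** *Let $Q$ be a stable partition and let $k,k'\in\operatorname{Box}(Q)$.*

1. *The $|k|-\ell$ polynomials $E_{j,m}$ form a regular sequence. They generate the ideal of $\overline{W_{P_k}}$, which is prime.*
2. *We have $\overline{W_{P_k}}=\{A\in\mathcal N\mid\operatorname{ord}\Delta_{ij}\ge\kappa_k(i,j)\text{ for all }i\le j\}$.*
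3. *We have $\overline{W_{P_{k'}}}\subset\overline{W_{P_k}}$ if and only if $\kappa_{k'}(i,j)\ge\kappa_k(i,j)$ for all $i\le j$.*

*Proof.* (1) Let $C$ be an irreducible component of $V_k\cap\{\delta=0\}$. It is a cone, so it meets the linear subspace $T$. The affine dimension theorem gives
$$\operatorname{codim}_{\mathcal N}C\ge\operatorname{codim}_T(C\cap T).$$
By Lemmas 6 and 7, the right-hand side exceeds $c$.

Every component of $V_k$ has codimension at most $c$, since there are $c$ equations. So none of them is contained in $\{\delta=0\}$. By Lemma 5, $V_k=\overline{S_k}$, which is irreducible of codimension $c$.

It follows that the $E_{j,m}$ form a regular sequence and define a Cohen–Macaulay scheme. This scheme is smooth along $S_k$ by Lemma 5, so it is reduced. We conclude by Proposition 9.

(2) The inequalities hold on $S_k$ by Lemma 4(1), hence on its closure. Conversely, they imply that all the $E_{j,m}$ vanish.

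(3) The condition is sufficient by (2). Conversely, the inclusion gives $Y_{k'}\subset Y_k$ by Lemma 6, hence $Y_{k'}^+\subset Y_k^+$. The set $Y_{k'}$ contains $0$ and is cut out by $|k'|-\ell$ equations. So Lemma 7, applied to $k'$, provides a point of $Y_{k'}^+$ where $\operatorname{ord}\Delta_{ij}=\kappa_{k'}(i,j)$ for all $i\le j$. This point lies in $Y_k^+$. ∎

Theorem 1 follows from Theorem 10(1), Proposition 9 and Theorem 3(3).

*Remark.* For $\ell=2$, the equations are $[t^m]a_{11}$ for $1\le m<k_1$, $[t^m]a_{22}$ for $1\le m<\min(k_2,e_1)$, and $[t^{k_1+m}]\det A$ for $e_1\le m<k_2$. This is the case treated in [BIK24], whose proof also involves tropical computations.

## 5 Jordan types outside the box

In this section, $\mathbb K$ is any field. Let $[q]^k$ denote the partition of $q$ into $k$ parts differing by at most one. It is the Jordan type of $t^k$ on $\mathcal O/t^q$.

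The diagonal endomorphism $(t^{k_j})_j$ of $M$ has an $s$th power with kernel of dimension $\sum_j\min(q_j,sk_j)$. We show that, when the parts of $Q$ are large, every nilpotent endomorphism obeys such a formula up to a controlled error. The proof uses the classical decomposition by Newton slopes.

**Proposition 11.** *Let $A\in\mathcal N$, and assume that $\mu=\dim\ker A$ is smaller than $q_\ell$. Then there are nonnegative rational numbers $\gamma_1,\dots,\gamma_\ell$ such that, for every integer $s\ge0$,*
$$\Big|\dim\ker A^s-\sum_{j=1}^\ell\min(q_j,s\gamma_j)\Big|\le2\ell^2\mu .$$

*Proof.* Write $M=L/L'$ with $L=\mathcal O^\ell$, and view $A$ as a matrix preserving both lattices. Since $L/(AL+L')$ has length $\mu$, we have
$$t^\mu L\subset AL+L'\subset AL+t^{\mu+1}L.$$
Nakayama's lemma gives $L'\subset t^\mu L\subset AL$. Hence $\operatorname{ord}\det A=\mu$.

Extend scalars to the valuation ring $\mathcal O'$ of a finite extension of $\mathbb K((t))$ containing the eigenvalues of $A$. Normalize the valuation and the length so that $\operatorname{ord}t=\operatorname{len}(\mathcal O'/t)=1$. This does not change the lengths of the modules above.

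For each valuation $\gamma$ of an eigenvalue, let $m_\gamma$ be the number of eigenvalues of that valuation, counted with multiplicity. Let $\lambda_\gamma$ be one of them, and let $\pi_\gamma$ be the projector onto the sum of their generalized eigenspaces. Note that $\sum_\gamma m_\gamma\gamma=\mu$. Consider the commutative ring
$$R=\bigoplus_\gamma\mathcal O'[\lambda_\gamma^{-1}A]\,\pi_\gamma .$$
On the image of $\pi_\gamma$, the characteristic polynomial of $\lambda_\gamma^{-1}A$ has coefficients in $\mathcal O'$ and an invertible constant term. So $\lambda_\gamma^{-1}A\pi_\gamma$ is a unit of $R\pi_\gamma$, and its powers of exponent less than $m_\gamma$ span $R\pi_\gamma$.

Let $\rho_\gamma$ be the resultant of two factors of the characteristic polynomial of $A$: the one whose roots have valuation $\gamma$, and the complementary one. Then $\rho_\gamma\pi_\gamma\in\mathcal O'[A]$, and $\operatorname{ord}\rho_\gamma\le(\ell-1)m_\gamma\gamma\le(\ell-1)\mu$. Therefore $t^{N}R\subset\mathcal O'[A]$ for $N=\ell\mu$. Every $A$-stable lattice $F$ thus satisfies
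$$t^NRF\subset F\subset RF,\qquad 0\le\operatorname{len}(RF/F)\le\ell N.\tag{7}$$

Decompose $RL/RL'$ along the $\pi_\gamma$, and then into cyclic $\mathcal O'$-modules. We get $\ell$ summands of lengths $\tilde q_1\ge\dots\ge\tilde q_\ell\ge0$. Let $\gamma_j$ be the valuation attached to the $j$th summand. As $A^s\pi_\gamma RL=\lambda_\gamma^s\pi_\gamma RL$, we have
$$\operatorname{len}\big(RL/R(A^sL+L')\big)=\sum_j\min(\tilde q_j,s\gamma_j).$$
By (7), applied to $L$ and to $A^sL+L'$, this differs from $\operatorname{len}(L/(A^sL+L'))=\dim\ker A^s$ by at most $\ell N$.

Finally, the kernel and the cokernel of $L/L'\to RL/RL'$ are killed by $t^N$. So $t^N$ times either module is a subquotient of the other, and $|\tilde q_j-q_j|\le N$ for all $j$. The total error is at most $2\ell N$. ∎

*Proof of Theorem 2.* An instance of 3-Partition consists of positive integers $x_1,\dots,x_\ell$ with $\ell=3m$ and $\sum_jx_j=mS$. The question is whether they can be split into $m$ triples of sum $S$. This problem is NP-hard even when the $x_j$ are distinct and written in unary [HWW08].

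We may assume that $x_j<S$ for all $j$. After adding $S$ to each $x_j$ and replacing $S$ with $4S$, every subset with the required sum is a triple. So it suffices to consider splittings into $m$ subsets of sum $S$.

Set
$$H=16m^2\ell^2S,\qquad\Lambda=mH(mH+1),\qquad r_h=\lfloor\Lambda/(hH)\rfloor\quad(1\le h\le m).$$
Since $\Lambda/(hH)-\Lambda/(hH+1)\ge1$, all the parts of $[\Lambda]^{r_h}$ belong to $\{hH,hH+1\}$.

Let $Q$ have the parts $x_j\Lambda$, numbered decreasingly. It is stable. Let $P$ be the union, over $h=1,\dots,m$, of $S$ copies of $[\Lambda]^{r_h}$. Both are partitions of $n=mS\Lambda$, which is polynomial in the size of the instance. We claim that they commute if and only if the instance has a solution.

Suppose that a splitting is given. If $x_j$ lies in the $h$th subset, let $A$ act on $\mathcal O/t^{x_j\Lambda}$ by $t^{x_jr_h}$. Its Jordan type on this summand consists of $x_j$ copies of $[\Lambda]^{r_h}$. So $A$ has type $P$.

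Conversely, suppose that $A\in\mathcal N$ has type $P$. Then $\mu=\ell(P)\le n/H<\Lambda\le q_\ell$, so Proposition 11 applies. Put
$$\varphi(s)=\dim\ker A^s,\qquad\psi(s)=\sum_j\min(q_j,s\gamma_j),\qquad\epsilon=2\ell^2\mu .$$
We have $|\varphi-\psi|\le\epsilon$, and our choice of $H$ gives $8m\epsilon\le\Lambda$.

Fix $1\le h<m$, and set $s_h=(h+\frac12)H$ and $J_h=\{j\mid q_j\le s_h\gamma_j\}$. From the parts of $P$, there is a number $b$ such that
$$\varphi(s)=hS\Lambda+bs\qquad\text{for }|s-s_h|\le H/4 .$$
With $a'=\sum_{j\in J_h}q_j$ and $b'=\sum_{j\notin J_h}\gamma_j$, we have $\psi(s)\le a'+b's$ for all $s$, with equality at $s_h$.

The affine function $(hS\Lambda-a')+(b-b')s$ is therefore at most $\epsilon$ at $s_h\pm H/4$, and at most $\epsilon$ in absolute value at $s_h$. Hence $|b-b'|\le8\epsilon/H$, and
$$|hS\Lambda-a'|\le\epsilon+8\epsilon s_h/H=(8h+5)\epsilon<8m\epsilon\le\Lambda .$$
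Since $a'$ is a multiple of $\Lambda$, we get $\sum_{j\in J_h}x_j=hS$. The successive differences in the chain $\varnothing\subset J_1\subset\dots\subset J_{m-1}\subset\{1,\dots,\ell\}$ form the required splitting. ∎

*Remark.* Theorem 2 does not exclude a description of the commuting pairs that is hard to evaluate. It does imply that, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions that can be written and checked in polynomial time accounts for all the noncommuting pairs.

## 6 A few words about quivers

We end by explaining how our setting matches that of [De24, GPT23].

A nilpotent matrix $B$ is a nilpotent representation of the quiver with one loop, and $\mathcal N$ is its set of nilpotent endomorphisms. The equality $\mathfrak D(P)=Q$ says that $B$ is the generic nilpotent representation admitting an endomorphism of type $P$. This is the recovery procedure behind canonical Jordan recoverability. For the loop, the same representation is recovered from several Jordan forms, and the fillings $f_k$ tell them apart.

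| Type $A$ quivers | The quiver with one loop |
|---|---|
| Representation | Nilpotent matrix $B$ of type $Q$ |
| Jordan form data of a nilpotent endomorphism | Partition $P$ commuting with $Q$ |
| Generic representation admitting these data | The partition $\mathfrak D(P)$ |
| Filling of a Ferrers diagram | Two-row filling $f_k$ |
| Rectangles in the Auslander–Reiten quiver | Intervals of columns of $f_k$ |
| Greene–Kleitman invariants | The orders $\kappa(i,j)$ defining $\overline{W_{P_k}}$ |

Greene–Kleitman invariants on intervals of rows and columns also underlie Dauvergne's scrambled RSK correspondences [Da22].
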